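# Distributed proximal minimization at the critical step size: convergence beyond square summability and the role of network symmetry

Claude

*Autonomous unpublished manuscript*

**Abstract.** The distributed proximal algorithm of Margellos, Falsone, Garatti and Prandini is known to converge when the steps are square summable, the constraint sets are compact and their intersection has an interior point. We prove that the agents converge to a single minimizer whenever multipliers exist, the non-increasing, non-summable steps satisfy $c(k)=O(k^{-1/2})$, and the weight matrices satisfy $\sum_k c(k)^2\|A(k)-B\|^2<\infty$ for some symmetric $B$. This contains the original theorem and reaches the critical steps $\alpha/\sqrt{k+1}$. We also show that the conditions are sharp. On a fixed symmetric network, convergence holds for all problems if and only if $c(k)=O(k^{-1/2})$. With steps $\alpha/\sqrt{k+1}$ on a fixed network, it holds for all problems if and only if the weights are symmetric.

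## I. Introduction

In many networked decision problems, each agent holds a private cost and a private constraint set, and all agents must settle on one decision by exchanging estimates with their neighbors. Margellos, Falsone, Garatti and Prandini [1] proposed alternating local averaging with a proximal step. Their main theorem states that all estimates converge to a common minimizer if the steps are square summable.

That requirement excludes steps of order $k^{-1/2}$, which are the usual choice when a fast decrease of the cost is wanted. It is therefore natural to ask whether such steps also lead to a definite decision, or whether the agents may drift along the optimal set forever.

### A. Contributions of this work

We extend Theorem 1 of [1], leaving the algorithm unchanged. Square summability is replaced by two weaker conditions, one on the steps and one on the distance of the weights from a symmetric matrix. Compactness and the interior point are replaced by the existence of multipliers. On fixed symmetric networks, the steps $\alpha/\sqrt{k+1}$ then give both convergence and a last-iterate rate $O(k^{-1/2})$.

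We then examine the conditions. Slower steps fail on every admissible network, and the multiplier assumption cannot be dropped. The most desirable extension would be convergence with steps $\alpha/\sqrt{k+1}$ on all networks admitted in [1]. We disprove it: it fails on *every* fixed non-symmetric network, and also on some symmetric networks whose weights converge.

### B. Related work

The network model is that of [2], [3]. For projected subgradient schemes with different constraint sets, Mai and Abed [4] replace compactness and the interior point by a regularity condition, on fixed directed graphs. Romao et al. [5] prove convergence of a subgradient averaging scheme for square-summable steps. For steps $\alpha/\sqrt{k+1}$ they obtain the rate $O(\ln k/\sqrt k)$ for running averages, and note that the iterates might oscillate. A last-iterate bound of the same order for a stochastic subgradient method appears in [6].

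The preprint [7] states convergence of a subgradient scheme for all vanishing non-summable steps. Its estimates control the distance to the optimal set, or the increments of the distance to a minimizer, and these do not by themselves give a single limit. Theorem 2 below shows that the corresponding statement for the proximal algorithm is false.

On a fixed symmetric network the algorithm is a diagonal penalization method. Such methods converge under a multiplier assumption and the summability condition of Attouch and Czarnecki [8]. Here that condition amounts to square summability when the multipliers are nonzero. The analysis of Boţ, Chenchene, Csetnek and Hulett [9] accordingly gives convergence for steps $k^{-\delta}$ with $1/2<\delta\le1$. To our knowledge the critical case has not been treated. Table I summarizes the comparison.

| | Network | Problem | Steps giving convergence |
|---|---|---|---|
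| [1], [5] | time-varying | compact, interior point | square summable |
| [9] | fixed, symmetric | multipliers | $k^{-\delta}$, $1/2<\delta\le 1$ |
| Theorem 1 | time-varying | multipliers | conditions (C1), (C2) |
| Corollary 2 | fixed, symmetric | multipliers | exactly $O(k^{-1/2})$ |

*Table I. Results on convergence of the iterates.*

Our Lyapunov function resembles the energy of [9], but is evaluated along a specially weighted average. Subtracting the energies of two minimizers is a variant of Opial's argument, recently used for Nesterov's method in [10], [11]. Oscillation across scales is a known source of counterexamples in convex optimization [12]. The iterated helices in Lemma 6 are inspired by the rough vertical curves of the Heisenberg group in [13], [14].

### C. Structure of the paper

Section II gives the set-up and the convergence theorem. Section III states the sharpness results. Sections IV and V contain the respective proofs, and Section VI concludes. Auxiliary proofs are in the Appendix.

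### Notation

Norms are Euclidean for vectors and spectral for matrices. We write $\mathbf 1$ for the all-ones vector and $J=\mathbf 1\mathbf 1^\top/m$. An $m\times m$ matrix acts blockwise on stacked vectors $\mathbf x=(x_1,\dots,x_m)$, and $\mathbf x^\perp=(I-J)\mathbf x$. The function $\iota_X$ is zero on $X$ and $+\infty$ elsewhere.

## II. Distributed constrained convex optimization

### A. Problem set-up

A network of $m\ge2$ agents seeks to solve
$$\mathcal P:\quad \min_{x\in\mathbb R^n}\ \sum_{i=1}^m f_i(x)\quad\text{subject to}\quad x\in\bigcap_{i=1}^m X_i .$$
Let $X^*$ be its set of minimizers and $f^*$ its optimal value. We study the algorithm of [1].

**Algorithm 1.** Starting from $x_i(0)\in X_i$, each agent $i$ computes, for $k\ge0$,
$$z_i(k)=\sum_{j=1}^m a^i_j(k)x_j(k),\qquad x_i(k+1)=\arg\min_{x\in X_i}\ f_i(x)+\frac{\|x-z_i(k)\|^2}{2c(k)} .$$

We say that the algorithm *converges* if all sequences $x_i(k)$ tend to the same point of $X^*$.

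### B. Structural assumptions and communication requirements

**Assumption 1** [Convexity]. Each $X_i$ is closed and convex. Each $f_i:\mathbb R^n\to\mathbb R\cup\{+\infty\}$ is convex, lower semicontinuous and finite somewhere on $X_i$. We put $F_i=f_i+\iota_{X_i}$.

**Assumption 2** [Multipliers]. There exist $x^*$ and $g_i\in\partial F_i(x^*)$ with $\sum_i g_i=0$.

Call $\mathcal P$ *regular* if it satisfies the hypotheses of [1]: the $f_i$ are real-valued and convex, the $X_i$ are compact and convex, and $\bigcap_iX_i$ has an interior point. Regular problems satisfy Assumption 2, by the subdifferential sum rule [15, Theorem 23.8].

**Assumption 3** [Network]. The matrix $A(k)$ with $(i,j)$ entry $a^i_j(k)$ is doubly stochastic. For some $\eta>0$, all diagonal entries and all nonzero entries are at least $\eta$. The edges used infinitely often form a strongly connected graph, and each of them is used at least once in any $T$ consecutive iterations.

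This is the network model of [1]. By [2, Proposition 1], it implies that there are $\Gamma\ge1$ and $q\in(0,1)$ with
$$\|A(k)A(k-1)\cdots A(s)-J\|\le\Gamma q^{k-s+1}\qquad(k\ge s). \tag{1}$$

**Assumption 4** [Steps]. The sequence $c(k)$ is positive and non-increasing, and $\sum_kc(k)=\infty$.

### C. Statement of the main convergence result

**Theorem 1.** *Let Assumptions 1–4 hold, and suppose that*
$$\sup_k\ k\,c(k)^2<\infty, \tag{C1}$$
$$\sum_k c(k)^2\|A(k)-B\|^2<\infty\quad\text{for some symmetric matrix }B. \tag{C2}$$
*Then Algorithm 1 converges.*

If $\sum_kc(k)^2<\infty$, then (C1) follows from monotonicity and (C2) holds with $B=J$. We thus recover Theorem 1 of [1] under weaker hypotheses on the problem.

**Corollary 1.** *Under Assumptions 1–4, Algorithm 1 converges in each of the following cases:*

1. $\sum_kc(k)^2<\infty$;
2. $c(k)=\alpha/\sqrt{k+1}$ *and* $\sum_{k\ge1}\|A(k)-B\|^2/k<\infty$ *for some symmetric* $B$.

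The critical steps also give a last-iterate rate with no logarithmic factor.

**Proposition 1.** *Let Assumptions 1–3 hold, let $A(k)\equiv A$ be symmetric, and let $c(k)=\alpha/\sqrt{k+1}$. Then*
$$\Big|\sum_i f_i(x_i(k))-f^*\Big|+\max_{i,j}\|x_i(k)-x_j(k)\|=O(k^{-1/2}).$$

## III. Sharpness of the conditions

All counterexamples below start from $x_i(0)=0$. The first result concerns (C1) and Assumption 2.

**Theorem 2.** *Fix any network and steps satisfying Assumptions 3 and 4.*

1. *If (C1) fails, Algorithm 1 fails to converge on some regular problem with $n=2$.*
2. *Whether or not (C1) holds, it fails to converge on some problem with $n=2$ that satisfies Assumption 1, has compact sets $X_i$, and has a minimizer.*

The second result shows that both the symmetry of $B$ and the exponent of $\|A(k)-B\|$ in (C2) are essential.

**Theorem 3.** *Let $c(k)=\alpha/\sqrt{k+1}$, with $\alpha>0$.*

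1. *If $A(k)\equiv A$ satisfies Assumption 3 and $A\ne A^\top$, Algorithm 1 fails to converge on some regular problem with $n=4$.*
2. *For every $\beta>2$ there are symmetric matrices $A(k)\to B$ satisfying Assumption 3 and $\sum_kc(k)^2\|A(k)-B\|^\beta<\infty$, and a regular problem on which Algorithm 1 fails to converge.*

Theorems 1–3 together give two exact characterizations.

**Corollary 2.** *Let Assumptions 3 and 4 hold, with $A(k)\equiv A$. Consider the property that Algorithm 1 converges from every initial point on every problem satisfying Assumptions 1 and 2.*

1. *If $A$ is symmetric, the property holds if and only if $c(k)=O(k^{-1/2})$.*
2. *If $c(k)=\alpha/\sqrt{k+1}$, the property holds if and only if $A$ is symmetric.*

*The same is true if only regular problems are considered.*

## IV. Convergence analysis and proof of Theorem 1

The usual analysis compares the iterates with a fixed minimizer and incurs an error of order $c(k)^2$ per step. We compare them with a moving point, placed between a minimizer and a running average. This turns the non-summable error into a telescoping term.

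### A. Preparatory results

Write $c_k=c(k)$, $A_k=A(k)$ and $\mathbf x_k=(x_1(k),\dots,x_m(k))$. Define
$$F(\mathbf x)=\sum_iF_i(x_i)-f^*,\qquad \mathcal Y=\{(y,\dots,y):y\in X^*\}.$$
With $G=\|(g_1,\dots,g_m)\|$, Assumption 2 gives
$$F(\mathbf x)\ge-G\|\mathbf x^\perp\|. \tag{2}$$
The optimality condition of the proximal step is
$$c_k\big(F(\mathbf x_{k+1})-F(\mathbf w)\big)\le\langle A_k\mathbf x_k-\mathbf x_{k+1},\ \mathbf x_{k+1}-\mathbf w\rangle\quad\text{for all }\mathbf w. \tag{3}$$
For $\mathbf y\in\mathcal Y$ it yields
$$\|\mathbf x_{k+1}-\mathbf y\|^2+2c_kF(\mathbf x_{k+1})\le\|A_k(\mathbf x_k-\mathbf y)\|^2\le\|\mathbf x_k-\mathbf y\|^2. \tag{4}$$

**Lemma 1.** *In (C2), one may assume that $B\mathbf 1=\mathbf 1$ and $\|B-J\|\le q$.*

The proof is in the Appendix. Put $L=I-B$, $\ell=1-q$ and $\omega_k=\|A_k-B\|$. Then
$$\ell\|\mathbf x^\perp\|^2\le\langle L\mathbf x,\mathbf x\rangle\le2\|\mathbf x^\perp\|^2 .$$

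#### 1) A weighted average

Let $t_0=1$, $t_{k+1}=t_k+c_k$ and $M=2\Gamma^2/(1-q)^2$. By (C1), $c_kt_k$ is bounded. We can therefore fix $b>0$ so small that, for all $k$,
$$\gamma_k:=bc_kt_k\le\frac12,\qquad \kappa_k:=\frac{bc_k^2}{1-\gamma_k}\le\frac1{16M}.$$
Set $\mathbf v_0=(x^*,\dots,x^*)$ and
$$t_{k+1}\mathbf v_{k+1}=(1-\kappa_k)t_k\mathbf v_k+\frac{c_k}{1-\gamma_k}\mathbf x_{k+1}. \tag{5}$$
The coefficients on the right add up to $t_k+c_k=t_{k+1}$. Hence $\mathbf v_{k+1}$ is a convex combination of $\mathbf v_k$ and $\mathbf x_{k+1}$, and every $F(\mathbf v_k)$ is finite. Define
$$\mathbf u_k=bt_k\mathbf v_k^\perp,\qquad \boldsymbol\zeta_k=\mathbf x_{k+1}^\perp-c_k\mathbf u_k,\qquad \mathbf r_k=\mathbf x_{k+1}-A_k\mathbf x_k-c_k(I-A_k)\mathbf u_k .$$
By (5),
$$\mathbf u_{k+1}=\mathbf u_k+(\kappa_k/c_k)\boldsymbol\zeta_k . \tag{6}$$

#### 2) An error relation

Let $d_0=0$ and $d_k=c_{k-1}-c_k$ for $k\ge1$. Note that $\sum_kd_k^2\le c_0^2$.

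**Lemma 2.** *For every $N$,*
$$\sum_{k\le N}\|\boldsymbol\zeta_k\|^2\le M\Big(\|\mathbf x_0\|^2+\sum_{k\le N}\|\mathbf r_k\|^2+\sum_{k\le N}d_k^2\|\mathbf u_k\|^2\Big).$$

*Proof.* We have $\boldsymbol\zeta_k=A_k(\mathbf x_k^\perp-c_k\mathbf u_k)+\mathbf r_k^\perp$. For $k\ge1$, (6) gives $\mathbf x_k^\perp-c_k\mathbf u_k=(1-\kappa_{k-1})\boldsymbol\zeta_{k-1}+d_k\mathbf u_k$. Thus
$$\boldsymbol\zeta_k=(1-\kappa_{k-1})A_k\boldsymbol\zeta_{k-1}+\boldsymbol\epsilon_k,\qquad \boldsymbol\epsilon_k=d_kA_k\mathbf u_k+\mathbf r_k^\perp ,$$
with $\boldsymbol\zeta_0=\boldsymbol\epsilon_0:=A_0\mathbf x_0^\perp+\mathbf r_0^\perp$. Since $J\boldsymbol\epsilon_k=0$, (1) gives $\|\boldsymbol\zeta_k\|\le\Gamma\sum_{s\le k}q^{k-s}\|\boldsymbol\epsilon_s\|$. Young's convolution inequality completes the proof. ∎

### B. Algorithm analysis

#### 1) A Lyapunov inequality

Put $\rho_k=\gamma_k/(1-\gamma_k)$ and
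$$\Psi_k=bt_kF(\mathbf v_k)+\tfrac12\langle L\mathbf u_k,\mathbf u_k\rangle .$$
For $\mathbf y\in\mathcal Y$ define
$$W_k(\mathbf y)=\|\mathbf x_k-\mathbf y\|^2+\rho_k\|\mathbf x_k-\mathbf v_k\|^2+\frac2b\Big(\Psi_k+\frac{G^2}{\ell}\Big).$$
Only the first term depends on $\mathbf y$. By (2),
$$\Psi_k\ge-G\|\mathbf u_k\|+\frac\ell2\|\mathbf u_k\|^2\ge\frac\ell4\|\mathbf u_k\|^2-\frac{G^2}\ell .$$
Hence
$$W_k(\mathbf y)\ge\|\mathbf x_k-\mathbf y\|^2+\frac{\ell}{2b}\|\mathbf u_k\|^2. \tag{7}$$

**Lemma 3.** *For all $k\ge0$ and $\mathbf y\in\mathcal Y$,*
$$W_{k+1}(\mathbf y)+\|\mathbf r_k\|^2\le W_k(\mathbf y)+\frac{\|\boldsymbol\zeta_k\|^2}{2M}+16Mc_k^2\omega_k^2\|\mathbf u_k\|^2. \tag{8}$$

*Proof.* We omit the index $k$ and mark the index $k+1$ by a superscript $+$. Let
$$\mathbf w=(1-\gamma)\mathbf y+\gamma\mathbf v .$$
Then $F(\mathbf w)\le\gamma F(\mathbf v)$, $\mathbf w^\perp=c\mathbf u$ and $(\mathbf x^+-\mathbf w)^\perp=\boldsymbol\zeta$. Moreover,
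$$\mathbf r=(\mathbf x^+-\mathbf w)-A(\mathbf x-\mathbf w). \tag{9}$$

By (5), (6) and convexity of $F$,
$$\begin{aligned}
\Psi^+-\Psi&\le\frac\kappa cF(\mathbf x^+)-\kappa btF(\mathbf v)+\frac\kappa c\langle L\mathbf u,\boldsymbol\zeta\rangle+\frac{\kappa^2}{c^2}\|\boldsymbol\zeta\|^2\\
&\le\frac b{1-\gamma}\Big[c\big(F(\mathbf x^+)-F(\mathbf w)\big)+c\langle L\mathbf u,\boldsymbol\zeta\rangle+\kappa\|\boldsymbol\zeta\|^2\Big].
\end{aligned}$$
Since $A\mathbf x-\mathbf x^+=-\mathbf r-c(I-A)\mathbf u$ and $J(I-A)=0$, inequality (3) gives
$$c\big(F(\mathbf x^+)-F(\mathbf w)\big)\le-\langle\mathbf r,\mathbf x^+-\mathbf w\rangle-c\langle(I-A)\mathbf u,\boldsymbol\zeta\rangle .$$
By (9) and $\|A\|\le1$,
$$-2\langle\mathbf r,\mathbf x^+-\mathbf w\rangle\le\|\mathbf x-\mathbf w\|^2-\|\mathbf x^+-\mathbf w\|^2-\|\mathbf r\|^2 .$$
We combine the last three displays, using $L-(I-A)=A-B$ and $0\le\gamma\le1/2$:
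$$\frac2b(\Psi^+-\Psi)+\frac{\|\mathbf x^+-\mathbf w\|^2-\|\mathbf x-\mathbf w\|^2}{1-\gamma}+\|\mathbf r\|^2\le4c\omega\|\mathbf u\|\|\boldsymbol\zeta\|+4\kappa\|\boldsymbol\zeta\|^2. \tag{10}$$
The right side is at most $\|\boldsymbol\zeta\|^2/(2M)+16Mc^2\omega^2\|\mathbf u\|^2$.

For every $\mathbf z$ we have the identity
$$\frac{\|\mathbf z-\mathbf w\|^2}{1-\gamma}=\|\mathbf z-\mathbf y\|^2+\rho\|\mathbf z-\mathbf v\|^2-\gamma\|\mathbf v-\mathbf y\|^2 .$$
Apply it in (10) with $\mathbf z=\mathbf x^+$ and $\mathbf z=\mathbf x$. To obtain (8), it remains to show that
$$\rho^+\|\mathbf x^+-\mathbf v^+\|^2\le\rho\|\mathbf x^+-\mathbf v\|^2. \tag{11}$$
By (5), $\mathbf x^+-\mathbf v^+=\theta(\mathbf x^+-\mathbf v)$, where $\theta=(1-\kappa)t/t^+\in(0,1)$. Since $c^+\le c$, we have $\gamma^+\le\gamma t^+/t=\gamma+bc^2$. Therefore $1-\gamma^+\ge(1-\gamma)(1-\kappa)$, and $\rho^+\le\rho/\theta$. This proves (11). ∎

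#### 2) Boundedness and consensus

**Proposition 2.** *The sequence $\mathbf x_k$ is bounded, $\mathbf x_k^\perp\to0$, and $W_k(\mathbf y)$ converges for every $\mathbf y\in\mathcal Y$.*

*Proof.* Sum (8), and apply Lemma 2 and (7). This gives
$$W_{N+1}+\frac12\sum_{k\le N}\|\mathbf r_k\|^2\le W_0+\frac12\|\mathbf x_0\|^2+\sum_{k\le N}\frac{2b}\ell\Big(\frac{d_k^2}2+16Mc_k^2\omega_k^2\Big)W_k .$$
The coefficients of $W_k$ are summable by (C2). The discrete Gronwall inequality shows that $W_k$ is bounded, and then $\sum_k\|\mathbf r_k\|^2<\infty$.

By (7), $\mathbf x_k$ and $\mathbf u_k$ are bounded, so Lemma 2 gives $\sum_k\|\boldsymbol\zeta_k\|^2<\infty$. The error terms in (8) are therefore summable, and $W_k\ge0$ converges. Finally, $\mathbf x_{k+1}^\perp=\boldsymbol\zeta_k+c_k\mathbf u_k\to0$. ∎

#### 3) Convergence and optimality

**Proof of Theorem 1.** Let $D_k=\operatorname{dist}(\mathbf x_k,\mathcal Y)$ and fix $\delta>0$. There is $\epsilon>0$ such that, for all large $k$,
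$$D_k\ge\delta\ \Longrightarrow\ F(\mathbf x_k)\ge\epsilon .$$
Otherwise, Proposition 2 and lower semicontinuity would give a cluster point $\mathbf x\notin\mathcal Y$ with $\mathbf x^\perp=0$ and $F(\mathbf x)\le0$, which is impossible.

By (4), for large $k$, the inequality $D_{k+1}\ge\delta$ therefore implies $D_{k+1}^2\le D_k^2-2\epsilon c_k$. Since $\sum_kc_k=\infty$, the sequence $D_k$ eventually falls below $\delta$, and the same implication keeps it there. Hence all cluster points of $\mathbf x_k$ lie in the closed set $\mathcal Y$.

Let $\mathbf y,\mathbf y'$ be cluster points. The sequence
$$\|\mathbf x_k-\mathbf y\|^2-\|\mathbf x_k-\mathbf y'\|^2=W_k(\mathbf y)-W_k(\mathbf y')$$
converges. Along subsequences it tends to both $-\|\mathbf y-\mathbf y'\|^2$ and $\|\mathbf y-\mathbf y'\|^2$. Thus $\mathbf y=\mathbf y'$. ∎

## V. Counterexamples and proofs of Theorems 2 and 3

The auxiliary notation of Section IV is not used here.

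### A. A common construction

Write $x=(\xi,s)\in\mathbb R^d\times\mathbb R$ and $X_i=\Xi_i\times[-1,1]$. For $i\ge2$, the function $f_i$ will not depend on $s$. Agent 1 has
$$f_1=\varphi=\sup_{j\ge1}\varphi_j,\qquad \varphi_j(\xi,s)=\langle\lambda_j,\xi\rangle-\mu_j(2+\sigma_js), \tag{12}$$
where $\sigma_j=\pm1$ and $\mu_j\downarrow0$. For $|s|\le1$, the subtracted term lies in $[\mu_j,3\mu_j]$.

In our examples, the optimality condition of agent 1 provides a subgradient $(g(k),-h(k))\in\partial\varphi(x_1(k+1))$ such that $x_1(k+1)$ is the projection of $z_1(k)-c(k)(g(k),-h(k))$ onto $X_1$.

**Lemma 4.** *Let $\sigma=\pm1$. If $\sum_{k\in I}\sigma c(k)h(k)>2m$ on an interval $I$ of iterations, then $s_1(k+1)=\sigma$ for some $k\in I$.*

*Proof.* The agents $i\ge2$ only average their $s$-coordinates. If $s_1(k+1)\ne\sigma$, column stochasticity shows that $\sigma\sum_is_i$ increases by at least $\sigma c(k)h(k)$ at step $k$. But this sum always lies in $[-m,m]$. ∎

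### B. Slow steps and missing multipliers

**Proof of Theorem 2.** Take $d=1$ and $\Xi_1=[-1,1]$. For $i\ge2$, take $\Xi_i=[-1,0]$ and $f_i=0$.

If $c(k)\not\to0$, choose $f_1=-\xi$ in place of (12). This problem is regular. We have $\xi_2(k)=0$ and $\xi_1(k+1)\ge\min\{1,\inf_k c(k)\}>0$, so consensus fails.

Assume now that $c(k)\to0$. Define $e(0)=0$ and $e(k+1)=a^1_1(k)e(k)+c(k)$. Since $a_1^1(k)\le1-\eta$ at least once in any $T$ consecutive steps, $e(k)\to0$.

Set $\sigma_j=(-1)^j$, $\lambda_1=-1$, $\mu_0=1$ and $K_0=0$. For $j\ge1$, choose $K_j'>K_{j-1}$ such that $\lambda_j^2e(k)<\mu_{j-1}/4$ for all $k\ge K_j'$. Then choose $K_j\ge2K_j'$ so large that $c(K_j)\le1$ and
$$\mu_j:=\frac{3m}{\sum_{k=K_j'}^{K_j-1}c(k)}\le\frac{\mu_{j-1}}4 .$$
Put $\lambda_{j+1}=\lambda_j-4\mu_j/c(K_j)$.

If (C1) fails, we also require $K_jc(K_j)^2\ge2^j$. Then $\lambda_j-\lambda_{j+1}\le24m\,2^{-j}$, so $\varphi$ is real-valued and the problem is regular. In all cases, $\varphi(0,0)=0$ and $\varphi\ge0$ on the feasible set, so a minimizer exists.

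Fix $j$, and run the algorithm with $\max_{i\le j}\varphi_i$ in place of $\varphi$. The $\xi$-slopes of this function lie in $[\lambda_j,-1]$. Induction gives, for $k<K_j$,
$$\xi_i(k+1)=0\quad(i\ge2),\qquad c(K_j)\le\xi_1(k+1)\le|\lambda_j|\,e(k+1).$$
At $x_1(k+1)$, every $i>j$ satisfies
$$\varphi_j-\varphi_i\ge(\lambda_j-\lambda_{j+1})c(K_j)-3\mu_j>0 .$$
The truncated function therefore equals $\varphi$ at these points, and it is at most $\varphi$ everywhere. Hence these are also the iterates for $\varphi$.

If $K_j'\le k<K_j$ and $i<j$, then at $x_1(k+1)$,
$$\varphi_j-\varphi_i\ge\mu_{j-1}-3\mu_j-\lambda_j^2e(k+1)>0 .$$
Thus $h(k)=\sigma_j\mu_j$ on this interval, and the sum in Lemma 4 equals $3m$. It follows that $s_1(k)$ takes each of the values $1$ and $-1$ infinitely often. ∎

### C. Failure at the critical step size

From now on $c(k)=\alpha/\sqrt{k+1}$. Let $V_2,\dots,V_m$ be subspaces of $\mathbb R^d$ with intersection $\{0\}$, and let $\Pi$ be the orthogonal projector onto $\mathbb R^d\times V_2\times\dots\times V_m$.

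Call a matrix *admissible* if it is doubly stochastic and has positive diagonal and a strongly connected graph. By strict convexity of the squared norm, an admissible $A$ shortens every stacked vector whose blocks are not all equal. The projector $\Pi$ shortens every nonzero vector whose blocks are equal. Hence $\|\Pi A\|<1$. With $E\lambda=(\lambda,0,\dots,0)$, define
$$R(A)=E^\top(I-\Pi A)^{-1}E .$$

**Lemma 5.** *Let $B,B_1,B_2,\dots$ belong to a compact set of admissible matrices. Let $(\lambda_j)$ be bounded and put $p_j=-R(B_j)\lambda_j$. Suppose that there are $\delta_j\in(0,1]$ with*
$$\langle p_j,\lambda_j-\lambda_i\rangle\ge\delta_j\quad(i>j),\qquad\sum_j\delta_j=\infty. \tag{13}$$
*Then there are integers $K_{j+1}\ge3K_j$ and a regular problem with $n=d+1$ on which Algorithm 1 fails to converge when $A(k)=B_j$ for $K_j\le k<3K_j$ and $A(k)=B$ otherwise.*

*Proof.* We first use (12) with $\Xi_1=\mathbb R^d$, and with $\Xi_i=V_i$ and $f_i=0$ for $i\ge2$. The last step makes the problem regular.

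*Step 1: parameters.* Let $\Lambda=\sup_j\|\lambda_j\|$. Let $q_0<1$ bound $\|\Pi A\|$ on the compact set, and put $C=\Lambda\sum_{l\ge0}q_0^l\sqrt{l+1}$. The stacked $\xi$-coordinates satisfy
$$\boldsymbol\xi(k+1)=\Pi A(k)\boldsymbol\xi(k)-c(k)Eg(k),\qquad\|g(k)\|\le\Lambda .$$
Since $c(k-l)\le\sqrt{l+1}\,c(k)$, we obtain
$$\|\boldsymbol\xi(k+1)\|\le Cc(k), \tag{14}$$
whatever the remaining parameters are. The vector $\bar{\boldsymbol\xi}_j=-(I-\Pi B_j)^{-1}E\lambda_j$ has norm at most $C$, and its first block is $p_j$.

Divide the indices $j$ into consecutive finite groups, each with $\sum\delta_j>32(2m+1)/\alpha^2$. Let $\sigma_j$ be constant within each group and alternate between groups. Put $\mu_j=\delta_jc(3K_j)/8$. Choose the $K_j$ successively, so large that
$$2C\Big(2q_0^{K_j}+\frac1{K_j(1-q_0)}\Big)\le\frac{\delta_j}{8\Lambda}, \tag{15}$$
and, for $j\ge2$, so large that $K_j\ge3K_{j-1}$ and
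$$2\Lambda Cc(K_j)<\mu_{j-1},\qquad\mu_j\le\mu_{j-1},\qquad\mu_j\sum_{k<3K_{j-1}}c(k)\le1. \tag{16}$$

*Step 2: active pieces.* Let $k\ge K_j$, $|s|\le1$ and $\|\xi\|\le Cc(k)$. Since $\mu_i\to0$, we have $\varphi(\xi,s)\ge-\Lambda Cc(k)$. For $i<j$, (16) gives
$$\varphi_i(\xi,s)\le\Lambda Cc(k)-\mu_{j-1}<-\Lambda Cc(k).$$
So the pieces $i<j$ are inactive near $(\xi,s)$. Every subgradient there lies in the closed convex hull of the vectors $(\lambda_i,-\sigma_i\mu_i)$, $i\ge j$.

Suppose in addition that $k<3K_j$ and $\|\xi-c(k)p_j\|\le c(k)\delta_j/(8\Lambda)$. Then (13) gives, for all $i>j$,
$$\varphi_j-\varphi_i\ge\tfrac34c(k)\delta_j-3\mu_j\ge3\mu_j .$$
In this case $\varphi=\varphi_j$ near $(\xi,s)$.

*Step 3: tracking.* Put $\boldsymbol\epsilon_k=\boldsymbol\xi(k+1)-c(k)\bar{\boldsymbol\xi}_j$. For $K_j\le k<3K_j$,
$$\boldsymbol\epsilon_k=\Pi B_j\big(\boldsymbol\xi(k)-c(k)\bar{\boldsymbol\xi}_j\big)-c(k)E\big(g(k)-\lambda_j\big).$$
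The vectors $g(k)$ and $\lambda_j$ are subgradients of $\varphi(\cdot,s_1(k+1))$ at $\xi_1(k+1)$ and $c(k)p_j$ respectively, the latter by Step 2. Monotonicity gives $\langle E(g(k)-\lambda_j),\boldsymbol\epsilon_k\rangle\ge0$. Taking the inner product of the last display with $\boldsymbol\epsilon_k$ yields
$$\|\boldsymbol\epsilon_k\|\le q_0\|\boldsymbol\epsilon_{k-1}\|+C\big(c(k-1)-c(k)\big).$$
We have $\|\boldsymbol\epsilon_{K_j-1}\|\le2Cc(K_j-1)$. On the window we also have $c(k-1)-c(k)\le c(K_j-1)/K_j$ and $c(K_j-1)\le2c(k)$. Hence (15) gives $\|\boldsymbol\epsilon_k\|\le c(k)\delta_j/(8\Lambda)$ for $2K_j\le k<3K_j$. By Step 2, $h(k)=\sigma_j\mu_j$ for these $k$, and
$$\sum_{k=2K_j}^{3K_j-1}\sigma_jc(k)h(k)\ge K_jc(3K_j)\mu_j\ge\frac{\alpha^2\delta_j}{32}.$$

*Step 4: oscillation.* Consider a group $j_1,\dots,j_2$ with sign $\sigma$, and let $I=[K_{j_1},3K_{j_2})$. By (14) and Step 2, $\sigma h(k)\ge-\mu_{j_2+1}$ throughout $I$. By Step 3 and (16),
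$$\sum_{k\in I}\sigma c(k)h(k)\ge\frac{\alpha^2}{32}\sum_{j=j_1}^{j_2}\delta_j-1>2m .$$
Lemma 4 shows that $s_1(k)$ takes each of the values $\pm1$ infinitely often.

*Step 5: regularity.* Replace every $\Xi_i$ by the closed ball of radius $C\alpha+1$ about the origin, and set $f_i=2C\operatorname{dist}(\xi,V_i)$ for $i\ge2$. By (14), the $\xi$-part of $z_i(k)$ has norm at most $2Cc(k)$. At such a point, the proximal step for $f_i$ is the projection onto $V_i$. The balls are inactive, again by (14). The iterates are therefore unchanged, and the problem is regular. ∎

The next lemma, proved in the Appendix, is where asymmetry enters. For symmetric positive definite $R$ its conclusion is false, because $\delta_j$ would be bounded by the increments of $\frac12\langle R\lambda_j,\lambda_j\rangle$.

**Lemma 6.** *Let $R=\operatorname{diag}(R_0,r)$, where $R_0$ is a non-symmetric $2\times2$ matrix and $r>0$. There are a bounded sequence $\lambda_j\in\mathbb R^3$ and numbers $\delta_j\in(0,1]$ such that $\sum_j\delta_j=\infty$ and $\langle R\lambda_j,\lambda_i-\lambda_j\rangle\ge\delta_j$ for all $i>j$.*

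**Proof of Theorem 3, part 1.** Let $H$ be the inverse of $I-A$ on $\mathbf 1^\perp$. It is not symmetric. With $e_i$ the coordinate vectors of $\mathbb R^m$, the vectors $b_i=e_1-e_i$, $i\ge2$, form a basis of $\mathbf 1^\perp$. Writing $H_{ij}=b_i^\top Hb_j$, we may therefore relabel the agents so that $H_{23}\ne H_{32}$. Also $H_{22}>0$, since $\langle(I-A)x,x\rangle>0$ for nonzero $x\perp\mathbf 1$.

Take $d=3$, and let $o=(0,0,1)$. Choose $\nu_2,\nu_3\perp o$ that are neither parallel nor orthogonal to each other. Put
$$V_2=\{\nu_2,o\}^\perp,\qquad V_3=\{\nu_3\}^\perp,\qquad V_i=\mathbb R^3\quad(i>3).$$

Let $\lambda=l_2\nu_2+l_3\nu_3+l_0o$, and let $\boldsymbol\xi=\Pi A\boldsymbol\xi+E\lambda$, so that $\xi_1=R(A)\lambda$. The first block of $(I-A)\boldsymbol\xi$ is $\lambda$, its $i$-th block lies in $V_i^\perp$ for $i\ge2$, and its blocks sum to zero. Thus
$$(I-A)\boldsymbol\xi=b_2\otimes(l_2\nu_2+l_0o)+b_3\otimes l_3\nu_3 ,$$
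and consequently
$$\xi_1-\xi_i=H_{i2}(l_2\nu_2+l_0o)+H_{i3}l_3\nu_3 .$$
Since $\xi_2\in V_2$ and $\xi_3\in V_3$, this gives $R(A)=\operatorname{diag}(R_0,H_{22})$ and
$$\langle\nu_2,R(A)\nu_3\rangle=H_{23}\langle\nu_2,\nu_3\rangle\ne H_{32}\langle\nu_2,\nu_3\rangle=\langle\nu_3,R(A)\nu_2\rangle .$$
Lemma 6 now provides (13). Apply Lemma 5 with $B_j=B=A$. ∎

**Proof of Theorem 3, part 2.** Choose $\tau\in(2,\beta)$ and a positive integer $D$ with $\tau(1-2/D)\ge2$. Put $d=D+1$ and $m=d+1$. For $y\in[1,2]^D$ define
$$p(y)=(y,1),\qquad\lambda(y)=\epsilon\big[(y,-\|y\|^2/2)-3\cdot\mathbf 1\big],\qquad w_r(y)=-\frac{\lambda(y)_r}{p(y)_r}\quad(r=1,\dots,d).$$
The $w_r$ are smooth and at least $\epsilon/2$. Fix $\epsilon\in(0,1)$ so small that $\sum_rw_r\le1/2$.

Let $B(y)$ be the symmetric stochastic matrix of the star in which agent 1 is joined to agent $r+1$ with weight $w_r(y)$. Let $V_{r+1}$ be the hyperplane on which the $r$-th coordinate vanishes.

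Consider the $r$-th coordinate of the equation $\boldsymbol\xi=\Pi B(y)\boldsymbol\xi+E\lambda$. Agent $r+1$ has value zero, and all other agents share one value, which equals the $r$-th coordinate of $\lambda$ divided by $w_r$. Thus $R(B(y))=\operatorname{diag}(1/w_r(y))$, and $-R(B(y))\lambda(y)=p(y)$. Moreover,
$$\langle p(y),\lambda(y)-\lambda(y')\rangle=\tfrac\epsilon2\|y-y'\|^2 .$$

For $l\ge1$, put $N_l=\lceil2^{\tau l/D}\rceil$. The points of *level* $l$ are
$$\mathbf 1+2^{-l}\Big(\mathbf 1+\frac{z}{2N_l}\Big),\qquad z\in\{0,\dots,N_l-1\}^D .$$
List all points level by level as $y_1,y_2,\dots$. A point of level $l$ is at distance at least $2^{-l}/(4N_l)$ from every later point. So we may take $\lambda_j=\lambda(y_j)$, $B_j=B(y_j)$ and $\delta_j=\epsilon4^{-l}/(32N_l^2)$. Then (13) holds, because
$$\sum_j\delta_j=\frac\epsilon{32}\sum_l4^{-l}N_l^{D-2}=\infty .$$

Apply Lemma 5 with $B=B(\mathbf 1)$. At level $l$ we have $\|B_j-B\|=O(2^{-l})$, and the sum of $c(k)^2$ over each window $[K_j,3K_j)$ is at most $2\alpha^2$. Hence $A(k)\to B$, and
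$$\sum_kc(k)^2\|A(k)-B\|^\beta=O\Big(\sum_l2^{(\tau-\beta)l}\Big)<\infty .\qquad∎$$

## VI. Conclusion

Distributed proximal minimization converges under conditions that include both the square-summable regime of [1] and the critical steps $\alpha/\sqrt{k+1}$. For fixed symmetric networks, we have identified all non-increasing, non-summable steps that guarantee convergence. For the critical steps, we have identified all fixed networks that do so.

One range remains unclassified here: steps of order $o(k^{-1/2})$ that are not square summable, on networks that violate (C2).

## Appendix

**Proof of Lemma 1.** If $\sum_kc_k^2<\infty$, take $B=J$. Assume the contrary.

For every $N$ and $\epsilon>0$, there are $N$ consecutive indices with $\|A_k-B\|\le\epsilon$. If not, each block $\{lN,\dots,lN+N-1\}$ would contain an index $k_l$ with $\|A_{k_l}-B\|>\epsilon$. Monotonicity and (C2) would then give $\sum_kc_k^2\le Nc_0^2+N\sum_lc_{k_l}^2<\infty$.

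Letting $\epsilon\to0$ and using (1), we obtain $B\mathbf 1=\mathbf 1$ and $\|B^N-J\|\le\Gamma q^N$. By symmetry, $\|B^N-J\|=\|B-J\|^N$. Let $N\to\infty$. ∎

**Proof of Proposition 1.** We use the notation of Section IV with $B=A$; by (1) and symmetry, $\|A-J\|\le q$. Put
$$Z_k=\|\mathbf x_{k+1}^\perp\|,\qquad e_k=c_kF(\mathbf x_{k+1})+\tfrac12\langle L\mathbf x_{k+1},\mathbf x_{k+1}\rangle .$$
Inequality (3) with $\mathbf w=\mathbf x_k$, together with $\|L\|\le2$, gives $e_k\le c_kF(\mathbf x_k)+\frac12\langle L\mathbf x_k,\mathbf x_k\rangle$ for $k\ge1$. By (2),
$$e_k\le e_{k-1}+G(c_{k-1}-c_k)Z_{k-1},\qquad e_k\ge\tfrac\ell2Z_k^2-Gc_kZ_k. \tag{17}$$

We have $\|A(\mathbf x_k-\mathbf y)\|^2\le\|\mathbf x_k-\mathbf y\|^2-\ell Z_{k-1}^2$. Sum (4) and use the boundedness of the iterates to get
$$\sum_{k=N}^{2N}\big(2c_kF(\mathbf x_{k+1})+\ell Z_k^2\big)\le O(1).$$
By (2), each summand is at least $\ell Z_k^2/2-2G^2c_k^2/\ell$, and $\sum_{k=N}^{2N}c_k^2=O(1)$. Hence the sums of $Z_k^2$, of $c_kF(\mathbf x_{k+1})$ and of $e_k$ over this range are bounded above uniformly in $N$. In particular, $e_j\le O(1/N)$ for some $j\in[N,2N]$.

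Let $Z=\max_{j\le k\le2N+1}Z_k$. By (17), $e_k\le e_j+Gc_jZ$ on this range, and so $\frac\ell2Z^2\le e_j+2Gc_jZ$. Thus $Z=O(N^{-1/2})$, and $e_k\le O(1/N)$ for $k=2N,2N+1$. The claim follows from $-GZ_k\le F(\mathbf x_{k+1})\le e_k/c_k$. ∎

**Proof of Lemma 6.** Let $U$ be the set of points of norm less than 3 whose third coordinate exceeds $1/2$. For a smooth curve $\lambda:[0,1]\to U$, put
$$S(u,v)=\langle R\lambda(u),\lambda(v)-\lambda(u)\rangle,\qquad D(u)=\langle R\lambda(u),\lambda'(u)\rangle .$$
Call the curve *ascending* if $D>0$ and $S(u,v)>0$ whenever $u<v$. Its *mass* is $\int_0^1D$. Segments of the third axis in $U$, traversed upwards at constant speed, are ascending.

For an ascending curve, Taylor's formula and compactness give $\Delta,S_0>0$ such that
$$S(u,v)\ge\tfrac12D(u)(v-u)\quad(0<v-u\le\Delta),\qquad S(u,v)\ge S_0\quad(v-u\ge\Delta). \tag{18}$$
We take $\Delta$ so small that $D$ varies by a factor of at most 4 on intervals of length $\Delta$.

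*Step 1: increasing the mass.* We show that every ascending curve can be uniformly approximated by ascending curves whose mass is larger by a fixed factor.

Let $K=(R-R^\top)/2$. Let $X(u)$ and $Y(u)$ be the vectors orthogonal to $R\lambda(u)$ whose first two coordinates are $(1,0)$ and $(0,\pm1)$. They are smooth in $u$, and their norms are bounded by a constant $C_1$ depending only on $R$. The matrix $K$ is nonzero and has zero third row and column. We can therefore choose the sign so that $\chi=\langle KX,Y\rangle$ is a positive constant depending only on $R$.

Put $\epsilon=1/(32\|R\|C_1^2)$ and
$$\pi(u)=\sqrt{\epsilon D(u)/\omega}\,\big(X(u)\cos\omega u+Y(u)\sin\omega u\big),\qquad\tilde\lambda=\lambda+\pi .$$
We let $\omega\to\infty$ with the curve $\lambda$ fixed. Then $\tilde\lambda\to\lambda$ uniformly, and
$$\|\pi\|\le2C_1\sqrt{\epsilon D/\omega},\qquad\|\pi'\|\le2C_1\sqrt{\epsilon\omega D}+O(\omega^{-1/2}).$$
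Since $\langle R\lambda,\pi\rangle\equiv0$,
$$\begin{aligned}
\tilde S(u,v)=S(u,v)&+\langle R\pi(u),\lambda(v)-\lambda(u)\rangle-\langle R(\lambda(v)-\lambda(u)),\pi(v)\rangle\\
&+\langle R\pi(u),\pi(v)-\pi(u)\rangle .
\end{aligned}$$
The two middle terms are $O(\omega^{-1/2})(v-u)$. For $0<v-u\le\Delta$, the last term has absolute value at most $\big(D(u)/4+O(1/\omega)\big)(v-u)$.

For large $\omega$, (18) therefore gives $\tilde S(u,v)\ge D(u)(v-u)/8$ in this range, and hence $\tilde D\ge D/8$. For $v-u\ge\Delta$, uniform convergence gives $\tilde S>0$. So $\tilde\lambda$ is ascending.

The same expansion gives $\tilde D=D+\langle R\pi,\pi'\rangle+O(\omega^{-1/2})$. The symmetric part of $R$ contributes a total derivative to $\langle R\pi,\pi'\rangle$, with integral $O(1/\omega)$. The skew part contributes
$$\langle K\pi,\pi'\rangle=\epsilon\chi D+O(1/\omega).$$
For large $\omega$, the mass thus grows by a factor of at least $1+\epsilon\chi/2$, which depends only on $R$. By iteration, every neighborhood of an ascending segment contains ascending curves of arbitrarily large mass.

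*Step 2: sampling.* For $l\ge1$, let $I_l$ be the segment of the third axis between heights $2-2\cdot4^{-l}$ and $2-4^{-l}$. If $\lambda\in I_l$ and $\hat\lambda\in I_{l'}$ with $l'>l$, then $\langle R\lambda,\hat\lambda-\lambda\rangle\ge\frac34r4^{-l}$.

This expression is Lipschitz on $U\times U$. For a small constant $\epsilon'>0$, it therefore remains at least $\frac12r4^{-l}$ when every $I_l$ is replaced by its $\epsilon'4^{-l}$-neighborhood.

In the $l$-th neighborhood choose an ascending curve of mass at least 4. Sample it at $u=j/N$, $j=0,\dots,N-1$, and assign to each sample the margin $D(j/N)/(2N)$. For large $N$, these margins sum to at least 1, and each is at most $\min\{1,S_0,\frac12r4^{-l}\}$.

By (18), the required inequality holds between samples of the same curve. By the choice of neighborhoods, it holds against all samples of later curves. Concatenating the samples for $l=1,2,\dots$ proves the lemma. ∎
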